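\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
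\newcommand{\eps}{\varepsilon}
\newcommand{\din}{d_{\rm in}}
\newcommand{\dout}{d_{\rm out}}
\newcommand{\FL}{{\rm FL}}
\newcommand{\Inc}{{\rm Inc}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Sharp Foldy--Lax approximation for hybrid dimers]
{The Sharp Foldy--Lax Approximation for Clusters of Hybrid Dielectric--Plasmonic Dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Maxwell scattering by a large number of dimers, each formed by a high-index dielectric particle and a plasmonic particle of size $a$. The detuning from resonance is of order $a^h$, and the separations within and between dimers are at least of order $a^{t_1}$ and $a^{t_2}$. Cao, Ghandriche and Sini stated a point-dipole approximation for weakly coupled clusters with $9/5<h<\min\{2,5-8t_1\}$.

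We prove that, whenever the dipole system is stable, the approximation has relative error $O(a^\sigma)$, where
$\sigma=\min\{h,\,2-h,\,6(1-t_1)-h,\,5(1-t_2)-h\}$.
This exponent is optimal whenever it is positive, and the approximation can fail whenever it is not. Our remainder improves the earlier one in part of the earlier range, and our lower bound contradicts it in another part. Absorption comparable to the detuning gives stability at any density. Without absorption, stability cannot be dispensed with.

Finally, a Foldy--Lax system of higher multipole order is accurate to any prescribed power of $a$ for all $0<t_2\le t_1<1$, with no smallness, absorption or stability hypothesis, outside a set of detunings of measure at most a constant times that power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Background and motivation}

The Foldy--Lax method replaces a cloud of small scatterers by point sources whose strengths solve a finite linear system \cite{Martin}. For Maxwell's equations with moderate contrasts it was justified by Bouzekri and Sini \cite{BS}. Resonant particles are harder to treat, because a resonance amplifies every error made in the response of a single particle. Two kinds of subwavelength resonance occur: the electric resonances of plasmonic particles \cite{ARYZ} and the magnetic resonances of high-index particles \cite{ALZ}.

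For clusters of high-index particles of size $a$ and detuning $a^h$, Cao, Ghandriche and Sini \cite{CGS1} obtained a far-field remainder $O(a^{h/3})$ for $9/11<h<1$, under a smallness condition. They then considered a hybrid dimer, which has one particle of each kind \cite{CGS2}, and a cluster of such dimers \cite{CGS}. The last paper is the closest to ours. For $\aleph\sim a^{-3t_2}$ dimers, \cite[Theorem 1.4]{CGS} states a dipole approximation with remainder
\begin{equation}\label{old}
O\big(a^{10-3h-\frac{23}{2}t_2}\big)\qquad\text{for}\qquad \tfrac95<h<\min\{2,5-8t_1\},
\end{equation}
under conditions that require $a^{3-h-3t_1}$ and $a^{3-h-3t_2}$ to be small.

We address three questions. What is the true size of the error? For which exponents is the approximation valid? What happens when the coupling is not weak?

\subsection{Main results}

Let $D=\bigcup_{m=1}^{\aleph}(D_{m_1}\cup D_{m_2})$. Let $\eta=\eta_\ell$ in $D_{m_\ell}$ and $\eta=0$ outside $D$. The total field $E=E^{\Inc}+E^s\in H_{\rm loc}(\curl)$ solves
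\begin{equation}\label{maxwell}
\curl\curl E-k^2(1+\eta)E=0\quad\text{in }\R^3,\qquad E^{\Inc}=p\,e^{\ii k\theta\cdot x},
\end{equation}
where $\theta,p\in\mathbb S^2$, $\theta\cdot p=0$, and $E^s$ satisfies the Silver--M\"uller condition. The far field is defined by $E^s(x)=|x|^{-1}e^{\ii k|x|}(E^\infty(\hat x)+O(|x|^{-1}))$.

Put $\Phi_k(x)=e^{\ii k|x|}/(4\pi|x|)$. On $L^2(B)^3$, let $\cN v=\Phi_0*v$ and $\cM=-\nabla\dv\cN$ be the Newtonian and magnetization operators. Let $\HH$ be the space of fields whose extension by zero is divergence free, and $\Pi$ the orthogonal projection onto it.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item \emph{The cluster.} $D_{m_\ell}=z_{m_\ell}+aB_\ell$, where $B_1,B_2$ are Lipschitz domains in the unit ball. The centres lie in a fixed ball $\Omega$, and
\[
|z_{m_1}-z_{m_2}|\ge\din=\alpha_0a^{t_1},\qquad
|z_{m_\ell}-z_{m'_{\ell'}}|\ge\dout=\beta_0a^{t_2}\quad(m\ne m'),
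\]
with $0<t_2\le t_1<1$. Thus $\aleph\le C\dout^{-3}$.
\item \emph{The shapes.} $\lambda_1>0$ is a simple eigenvalue of $\Pi\cN\Pi$ on $B_1$, and $\lambda_2\in(0,1)$ is a simple isolated eigenvalue of $\cM$ on $B_2$. The real normalized eigenfunctions $e_1,e_2$ satisfy
\[
\mm:=\frac12\int_{B_1}y\times e_1\,dy\ne0,\qquad \pp:=\int_{B_2}e_2\,dy\neq0 .
\]
\item \emph{The materials.} $k$ stays in a compact subset of $(0,\infty)$ and $\eta_1=\eta_0a^{-2}$. The detunings
\[
\delta_1:=\eta_0^{-1}-k^2\lambda_1,\qquad \delta_2:=\eta_2^{-1}+\lambda_2
\]
satisfy $\im\delta_\ell\le0$, that is, the materials are passive.
\item \emph{The detuning.} $|\delta_1|\asymp|\delta_2|\asymp a^h$ for some $h>0$.
\end{enumerate}
\end{assumption}

The setting of \cite{CGS} is the lossless case $\delta_1=\pm c_0a^h/\eta_0$, $\delta_2=\pm d_0a^h/\eta_2$. The resonant tensors used there are $\mm\otimes\mm$ and $\pp\otimes\pp$, which presupposes simple eigenvalues. Admissible shapes are constructed in Section \ref{sec:app}. Constants below never depend on $a$, on $\aleph$ or on the positions of the particles, and $a$ is always small.

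\begin{notation}\label{not}
The letters $i,j$ run over the $2\aleph$ particles. For $i=m_\ell$ we write $\delta_i=\delta_\ell$, and likewise for other quantities. A dot denotes the bilinear product, ${}^\tr$ the corresponding transpose, and $\langle v,w\rangle=v\cdot\bar w$. Set $\bF[E]=(E,\curl E)\in\C^6$, $b_1=(0,\mm)$, $b_2=(\pp,0)$, and
\[
G=\nabla^2\Phi_k+k^2\Phi_kI,\qquad
\GG=\begin{pmatrix}G&k^2\nabla\Phi_k\times\\ k^2\nabla\Phi_k\times&k^2G\end{pmatrix}.
\]
The \emph{Foldy--Lax system} is $Au=g$ in $\C^{2\aleph}$, where
\begin{equation}\label{FL}
A_{ii}=\delta_i,\qquad A_{ij}=-a^3\,b_i\cdot\GG(z_i-z_j)b_j\ \ (i\ne j),\qquad g_i=a^{3/2}\,b_i\cdot\bF[E^{\Inc}](z_i).
\end{equation}
The matrix $A$ is symmetric. With $Q_m=a^{3/2}u_{m_1}\mm$ and $R_m=a^{3/2}u_{m_2}\pp$, put
\begin{align*}
E^s_{\FL}(x)&=\sum_m\big[k^2\nabla\Phi_k(x-z_{m_1})\times Q_m+G(x-z_{m_2})R_m\big],\\
E^\infty_{\FL}(\hat x)&=\frac{k^2}{4\pi}\sum_m\big[\ii k\,e^{-\ii k\hat x\cdot z_{m_1}}\hat x\times Q_m+e^{-\ii k\hat x\cdot z_{m_2}}(I-\hat x\otimes\hat x)R_m\big].
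\end{align*}
This is the reduced model of \cite[Corollary 2.1]{CGS}, with the dipoles kept at the particle centres.

Given bounded $6\times6$ matrices $\beta_i$, the \emph{augmented system} places at $z_i$ the electric and magnetic dipoles $X_i=a^{3/2}(u_ib_i+y_i)\in\C^6$ determined by
\begin{equation}\label{aug}
\delta_iu_i=a^{3/2}b_i\cdot\bF_i^{\rm loc},\quad y_i=a^{3/2}\beta_i\bF_i^{\rm loc},\quad
\bF_i^{\rm loc}=\bF[E^{\Inc}](z_i)+\sum_{j\ne i}\GG(z_i-z_j)X_j .
\end{equation}
The $12\aleph\times12\aleph$ system of \cite[Theorem 1.4]{CGS} has this form, up to bounded factors in the equations for $y$ which play no role in our proofs.
\end{notation}

The fields of a stable cluster have size $O(\aleph a^{3-h})$. The relative error is governed by
\begin{equation}\label{sigma}
\sigma:=\min\big\{h,\ 2-h,\ 6(1-t_1)-h,\ 5(1-t_2)-h\big\}.
\end{equation}

\begin{theorem}\label{thm1}
Let Assumptions \ref{ass} hold with $\sigma>0$, and suppose that
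\begin{equation}\label{S}
\|A^{-1}\|\le\Lambda a^{-h}
\end{equation}
for a constant $\Lambda$. Then \eqref{maxwell} has a unique solution, and
\[
E^s=E^s_{\FL}+O(\aleph a^{3-h+\sigma}),\qquad E^\infty=E^\infty_{\FL}+O(\aleph a^{3-h+\sigma}),
\]
uniformly in $\theta,p,\hat x$ and for $x$ in compact subsets of $\R^3\setminus\overline\Omega$. Condition \eqref{S} holds in each of the following cases.
\begin{itemize}
\item[(W)] \emph{Weak coupling:} $\rho:=a^{3-h}(\dout^{-3}+\din^{-2})$ is below a constant $\rho_0>0$.
\item[(A)] \emph{Absorption:} $\im\delta_\ell\le-\gamma a^h$ for $\ell=1,2$ and some fixed $\gamma>0$, with no restriction on $\rho$.
\end{itemize}
In case (A) the far-field remainder is also $O(a^\sigma\log^2a)$, however large $\aleph$ is. The same estimates hold for the fields of the augmented system.
\end{theorem}

In the next statement, the \emph{error} is the supremum of $|E^\infty-E^\infty_{\FL}|$ over $\hat x,\theta,p$.

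\begin{theorem}\label{thm2}\leavevmode
\begin{enumerate}
\item[(i)] Let $1<h<2$, $t_1<2/3$ and $t_2<3/5$, so that $\sigma=2-h$. If $\rho$ is below a suitable constant, then for \emph{every} admissible cluster the error is at least $c\,\aleph a^{3-h+\sigma}$. The same holds for the augmented system.
\item[(ii)] For all $(h,t_1,t_2)$ with $\sigma>0$ there are clusters, both lossless and of type {\rm(A)}, that satisfy \eqref{S}, have $\aleph\asymp\min\{a^{-3t_2},a^{h-3}\}$, and have error at least $c\,\aleph a^{3-h+\sigma}$.
\item[(iii)] For all $(h,t_1,t_2)$ with $\sigma\le0$ there is a cluster of type {\rm(A)} with $\aleph\le2$ that satisfies \eqref{S} and has error at least $c\,a^{3-h}$. This is the size of $E^\infty_{\FL}$ itself.
\item[(iv)] For $h=3/2$ and $t_1=t_2=1/2$, so that $\sigma=1/2$, there is a lossless cluster of two dimers with error at least $c>0$. Hence \eqref{S} cannot be omitted from Theorem \ref{thm1}.
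\end{enumerate}
\end{theorem}

To go beyond these obstructions one has to change the model. In Section \ref{sec:high} we define the Foldy--Lax system \emph{of order $L$}. It has $6\binom{L+3}{3}$ unknowns per particle. Its coefficients are derivatives of $\GG$ at the points $z_i-z_j$, together with two matrices computed from an isolated particle of each kind.

\begin{theorem}\label{thm3}
There is $\delta_*>0$ with the following property. Let Assumptions \ref{ass}(1)--(3) hold with $|\delta_\ell|\le\delta_*/2$. Let $N>0$, and let the integer $L$ satisfy $(1-t_1)(L+4)\ge3N+6$. Replace $\delta_\ell$ by $\delta_\ell+\tau$ for $\ell=1,2$. Then for all $\tau\in[-\delta_*/2,\delta_*/2]$ outside a set of measure $O(a^N)$, problem \eqref{maxwell} and the system of order $L$ are uniquely solvable, and their scattered and far fields differ by $O(a^N)$, uniformly as in Theorem \ref{thm1}. If $\im\delta_\ell\le-a^{N+3}$ for $\ell=1,2$, no $\tau$ is excluded.
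\end{theorem}

\section{Discussion of the results}

\subsection*{The four exponents}
The exponent $h$ in \eqref{sigma} comes from the non-resonant modes. The other three compare the detuning $a^h$ with three shifts of the resonance that the dipole model omits. These are $a^2$ from retardation inside a particle, $(a/\din)^6$ from the image of a plasmon in its dielectric partner, and $(a/\dout)^5$ from multipole coupling between dimers. The larger multipole term $(a/\dout)^4$ cancels by reciprocity.

\subsection*{Comparison with the earlier estimate}
In the range \eqref{old} we have $t_1<2/5$ and $\sigma=2-h$. For $\aleph\sim a^{-3t_2}$ our remainder is then $a^{5-2h-3t_2}$, and under weak coupling it is attained by every cluster. It is smaller than \eqref{old} when $t_2>2(5-h)/17$.

When $t_2<2(5-h)/17$ and $h<3-3t_1$, Theorem \ref{thm2}(i) shows that \eqref{old} cannot hold. For example, if $h=1.9$ and $t_1=t_2=0.1$, the stated remainder is $a^{3.15}$ and the true one is of order $a^{0.9}$. This does not depend on how the far field is normalized. Indeed, a far field is bounded by the values of the radiating field on a sphere around $\Omega$, so the lower bound passes to the scattered field.

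At the critical density $t_1=t_2=1-h/3$, where $\aleph a^{3-h}\sim1$, we obtain the remainder $a^{\min\{2h/3,\,2-h\}}$ for all $0<h<2$. The remainder \eqref{old} is $a^{5h/6-3/2}$ there, and is restricted to $9/5<h<2$. Condition (W) involves $\din^{-2}$ in place of $\din^{-3}$, because the two resonant modes of a dimer interact only through $\nabla\Phi_k$. Case (A) includes the critical density with arbitrarily large coupling constants, which is the regime of interest for effective media with negative parameters. It also includes supercritical densities $1-h/3<t_2<1-h/5$.

\subsection*{Limitations}
We do not know whether the factor $\log^2a$ in case (A) is needed; by Theorem \ref{thm2}(ii) the rest of that bound is. We do not optimize $\rho_0$, and at the critical density we do not compare it with the explicit constant in \cite{CGS}. The case $t_1=1$ is not treated.

\subsection*{Method and earlier ideas}
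We eliminate all non-resonant modes of the cluster at once, by one Schur complement estimated in operator norm. The Helmholtz splitting for high-index particles comes from \cite{ALZ,CGS1}, and the mean value argument in Lemma \ref{lem:stab} from \cite{CGS1,CGS}. The retardation shift for one particle is known; see \cite{ARYZ,FMR}. The system of order $L$ is a Cartesian form of the T-matrix method \cite{Martin}. Lemma \ref{lem:weg} is a version of the classical weak $L^1$ bound for dissipative operators, see \cite[Lemma 3.1]{AENSS}. Removing a small set of parameters to obtain polynomial resolvent bounds is in the spirit of \cite{LSW}.

\medskip
Section \ref{sec:pre} rescales the integral equation and estimates its blocks. Section \ref{sec:alg} treats the algebraic systems. The three theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:app} constructs the shape used in the examples.

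\section{Preliminaries and a-priori estimates}\label{sec:pre}

Throughout we write
\[
\phi=\aleph a^3,\qquad \eps=a^2+\Big(\frac a\din\Big)^6+\Big(\frac a\dout\Big)^5,\qquad
\varkappa=\Big(\frac a\din\Big)^3+\Big(\frac a\dout\Big)^3|\log a| .
\]
Then $\varkappa^2\le C\eps$ and $a^h+\eps a^{-h}\asymp a^\sigma$.

\subsection{Decomposition of $L^2$}
On a Lipschitz domain $B$ we have $L^2(B)^3=\HH\oplus\nabla H^1(B)$, and fields in $\HH$ have mean zero. The operator $\cM$ is the compression to $B$ of the Fourier multiplier $\xi\otimes\xi/|\xi|^2$. Hence $0\le\cM\le1$ and $\ker\cM=\HH$. Moreover $\cM\ge c>0$ on $\HH^\perp$. To see this, let $v=\nabla\psi$ and extend $\psi$ to $\R^3$ with $\|\nabla\psi\|_{L^2(\R^3)}\le C\|v\|$. Then $\|v\|^2=\langle v1_B,\nabla\psi\rangle\le C\langle\cM v,v\rangle^{1/2}\|v\|$.

Let $\cG_\kappa v=(\kappa^2+\nabla\dv)(\Phi_\kappa*v)$. Expanding $\Phi_\kappa$ gives, in operator norm on $L^2(B)^3$,
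\begin{equation}\label{exp}
\cG_\kappa=-\cM+\kappa^2\cG^{(2)}+O(\kappa^3),\qquad \cG_\kappa\Pi=\kappa^2\cN\Pi+O(\kappa^4).
\end{equation}
Here $\cG^{(2)}$ has kernel $(I+\hat x\otimes\hat x)/(8\pi|x|)$ and symbol $|\xi|^{-2}(I-\xi\otimes\xi/|\xi|^2)$. The second formula uses that fields in $\HH$ have zero divergence and zero mean. We have
\begin{equation}\label{s}
s:=\langle\cG^{(2)}e_2,e_2\rangle>0,
\end{equation}
since otherwise $\hat e_2(\xi)$ would be parallel to $\xi$, which gives $\lambda_2=1$.

\subsection{The Lippmann--Schwinger equation}
Problem \eqref{maxwell} is equivalent to the equation $(\eta^{-1}-\cG_k)P=E^{\Inc}$ for $P=\eta E\in L^2(D)^3$, with $E^s=\cG_kP$; see \cite{Kirsch}. Put
\[
S_1=a^{-1}\Pi+(I-\Pi),\qquad S_2=I,\qquad a^{3/2}P(z_i+ay)=(S_iw_i)(y).
\]
On $\bigoplus_iL^2(B_i)^3$ the equation becomes
\begin{equation}\label{LS}
\cA w=f[E^{\Inc}],\qquad \cA=\cT-\cK,\qquad f[E]_i=a^{3/2}S_i\big[E(z_i+a\,\cdot)\big].
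\end{equation}
The operator $\cT$ is block diagonal, with $\cT_i=S_i(\eta_i^{-1}-\cG_{ka})S_i$. For $i\ne j$, the block $\cK_{ij}$ is the operator with kernel $a^3G(z_i-z_j+a(x-y))$, multiplied by $S_i$ on the left and $S_j$ on the right. Also $\cK_{ii}=0$ and $\cA^\tr=\cA$.

For fields $E,E'$ that are smooth near $\overline\Omega$, write $f=f[E]$ and $f'=f[E']$. Define $g,g'$ from $E,E'$ as in \eqref{FL}, and put
\[
\cS=f'\cdot\cA^{-1}f,\qquad \cS_{\FL}=g'\cdot A^{-1}g .
\]
Take $E=E^{\Inc}$, so that $\cS=\int_DE'\cdot P$, and let $q$ be a real unit vector. Then
\begin{equation}\label{obs}
\cS=\begin{cases}
q\cdot E^s(x)&\text{if }E'=G(\cdot-x)q,\\
4\pi k^{-2}\,q\cdot E^\infty(\hat x)&\text{if }E'(y)=q\,e^{-\ii k\hat x\cdot y},\ q\perp\hat x.
\end{cases}
\end{equation}
The same formulas relate $\cS_{\FL}$ to $E^s_{\FL}$ and $E^\infty_{\FL}$. It therefore suffices to estimate $\cS-\cS_{\FL}$ for fields $E,E'$ with bounded derivatives.

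The factor $a^{-1}$ in $S_1$ is harmless, by the next lemma.

\begin{lemma}\label{lem:mu}
To each $w\in L^2(B_\ell)^3$ corresponds linearly a $\C^6$-valued measure $\mu_w$ on the closed unit ball, independent of $a$ and of total variation at most $C\|w\|$, such that
\begin{align}
w\cdot f[E]_i&=a^{3/2}\int\bF[E](z_i+ay)\cdot d\mu_w(y),\label{fmu}\\
w'\cdot\cK_{ij}w&=a^3\iint d\mu_{w'}(x)\cdot\GG\big(z_i-z_j+a(x-y)\big)\,d\mu_w(y).\label{Kmu}
\end{align}
The measure $\mu_{e_\ell}$ has total mass $b_\ell$. The first three components of $\mu_{e_1}$ and the last three of $\mu_{e_2}$ vanish.
\end{lemma}

\begin{proof}
For $\ell=2$ take $d\mu_w=(w,0)\,dy$. For $\ell=1$ use the Poincar\'e formula
\[
E(z+ay)=\nabla_y\psi(y)+a\int_0^1t\,(\curl E)(z+tay)\times y\,dt,
\]
where $\psi(y)=\int_0^1E(z+tay)\cdot y\,dt$. Since $\Pi w$ is orthogonal to gradients,
\[
\int S_1w\cdot E(z+ay)\,dy=\int(I-\Pi)w\cdot E(z+ay)\,dy+\int\!\!\int_0^1t\,(y\times\Pi w)\cdot(\curl E)(z+tay)\,dt\,dy .
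\]
This defines $\mu_w$ and proves \eqref{fmu} and the last two assertions. To get \eqref{Kmu}, apply \eqref{fmu} in each variable, using $\curl(Gq)=k^2\nabla\Phi_k\times q$ and $\curl(\nabla\Phi_k\times q)=Gq$.
\end{proof}

We shall also use passivity. The kernel $\im G$ is smooth and equals
\[
\im G(x)=\frac{k^3}{16\pi^2}\int_{\mathbb S^2}(I-\omega\otimes\omega)\,e^{\ii k\omega\cdot x}\,d\omega .
\]
Hence, for a compactly supported distribution $P$ that radiates the far field $E^\infty_P$,
\begin{equation}\label{opt}
\langle(\im G)*P,P\rangle=k^{-1}\|E_P^\infty\|^2_{L^2(\mathbb S^2)}.
\end{equation}
Let $W$ be block diagonal with $W_1=a^2S_1^2=\Pi+a^2(I-\Pi)$ and $W_2=I$. Then
\begin{equation}\label{energy}
-\im\langle\cA w,w\rangle=\sum_i|\im\delta_i|\,\langle W_iw_i,w_i\rangle+k^{-1}\|E^\infty_P\|^2_{L^2(\mathbb S^2)} .
\end{equation}

\subsection{A-priori estimates}
On bounded sets, derivatives of order $n$ of $\GG$ are $O(|x|^{-3-n})$. Those of its off-diagonal blocks are $O(|x|^{-2-n})$, and those of $G-\nabla^2\Phi_0$ are $O(|x|^{-1-n})$. Counting points in dyadic shells gives, for fixed $i$ and with $j$ running over the particles of the other dimers,
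\begin{equation}\label{count}
\sum_j|z_i-z_j|^{-\nu}\le C\begin{cases}\dout^{-3},&\nu<3,\\ \dout^{-3}|\log a|,&\nu=3,\\ \dout^{-\nu},&\nu>3.\end{cases}
\end{equation}
The partner of $i$ adds at most $\din^{-\nu}$. We turn these bounds into operator norms by Schur's test.

Split $L^2(B_i)^3=\C e_i\oplus e_i^\perp$. The subscript $r$ refers to the resonant space $\bigoplus_i\C e_i\cong\C^{2\aleph}$, and the subscript $c$ to its orthogonal complement.

\begin{proposition}\label{prop:blocks}
There is $\delta_*>0$ such that, for all complex $\delta_\ell$ with $|\delta_\ell|\le\delta_*$,
\begin{gather*}
\|\cA_{rr}-A\|\le C\eps,\qquad \|\cA_{rc}\|+\|\cA_{cr}\|\le C\sqrt\eps,\qquad \|\cA_{cc}^{-1}\|\le C,\\
\|f\|+\|g\|\le C\sqrt\phi,\qquad \|f_r-g\|\le Ca\sqrt\phi .
\end{gather*}
Moreover, if $v,v'\in\C^{2\aleph}$ are supported on the plasmonic particles and have norm at most one, then
\begin{equation}\label{plas}
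\|\cA_{cr}v\|\le C(a^2+\varkappa),\qquad
v'\cdot(\cA_{rr}-A)v=-k^2sa^2\,v'\cdot v+O\big(a^3+(a/\dout)^5\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{One particle.} By \eqref{exp} and symmetry,
\begin{equation}\label{T}
\begin{aligned}
\cT_1&=\begin{pmatrix}\delta_1+k^2(\lambda_1-\Pi\cN\Pi)+O(a^2)&O(a)\\O(a)&\cM+O(a^2)\end{pmatrix}\quad\text{on }\HH\oplus\HH^\perp,\\
\cT_2&=\delta_2+(\cM-\lambda_2)-k^2a^2\cG^{(2)}+O(a^3).
\end{aligned}
\end{equation}
Both eigenvalues are simple and isolated, and $\cM\ge c$ on $\HH^\perp$. So $\|\cT_{cc}^{-1}\|\le C$ if $\delta_*$ is small. Also $\cT_{rr}=\diag(\delta_i)+O(a^2)$ and $\cT_{cr}=O(a)$. On the plasmonic particles, $\cT_{rr}=\delta_2-k^2sa^2+O(a^3)$ and $\cT_{cr}=O(a^2)$.

\emph{Interactions.} By \eqref{Kmu} and \eqref{count}, $\|\cK\|\le C\varkappa$. This proves the bounds on $\cA_{rc}$, $\cA_{cr}$ and $\cA_{cc}^{-1}$.

For $\cK_{rr}$, put $z=z_i-z_j$ and expand \eqref{Kmu} in powers of $a(x-y)$, with $w'=e_i$ and $w=e_j$. The term of order zero is $-A_{ij}$.

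Suppose that $i$ and $j$ are of the same kind. Then they belong to different dimers, the two measures coincide, and only the block $G$ or $k^2G$ occurs. Regarding $\mu=\mu_{e_i}$ as $\C^3$-valued, the term of order one is a multiple of
\[
\iint d\mu(x)\cdot\big[(x-y)\cdot\nabla G(z)\big]\,d\mu(y).
\]
Since $G$ is a symmetric matrix, this changes sign when $x$ and $y$ are exchanged. So it vanishes. The remainder is $O(a^5|z|^{-5})$, and contributes $O((a/\dout)^5)$ in norm.

If $i$ and $j$ are of different kinds, only an off-diagonal block of $\GG$ occurs. The remainder after order zero is $O(a^4|z|^{-3})$, and contributes $O(a\varkappa)=O(\eps)$. This proves the bound on $\cA_{rr}-A$ and \eqref{plas}. The bounds on $f$ and $g$ follow from \eqref{fmu}.
\end{proof}

In particular, $\cA$ is invertible exactly when the Schur complement
\[
\tilde A:=\cA_{rr}-\cA_{rc}\cA_{cc}^{-1}\cA_{cr}=A+O(\eps)
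\]
is invertible. In that case $(\cA^{-1})_{rr}=\tilde A^{-1}$ and $\|\cA^{-1}\|\le C(1+\|\tilde A^{-1}\|)$.

\section{The linear algebraic systems and their invertibility}\label{sec:alg}

\subsection{Elimination of the non-resonant modes}
The next lemma is abstract, and does not require $\cA$ to be symmetric.

\begin{lemma}\label{lem:schur}
Let a block operator $\cA$, a symmetric matrix $A$ and numbers $\eps,\phi>0$ satisfy the three operator bounds in the first line of Proposition \ref{prop:blocks}. Suppose that $\|f_c\|\le C\sqrt\phi$ and $\|f_r-g\|\le C\sqrt{\eps\phi}$, and likewise for $f',g'$. Put $u=A^{-1}g$, $u'=A^{-1}g'$ and $U=\max\{\|u\|,\|u'\|\}$. If $\eps\|A^{-1}\|$ is small enough, then $\cA$ is invertible and
\begin{equation}\label{id}
\begin{aligned}
f'\cdot\cA^{-1}f-g'\cdot u={}&(f'_c-\cA_{rc}^\tr u')\cdot\cA_{cc}^{-1}(f_c-\cA_{cr}u)-u'\cdot(\cA_{rr}-A)u\\
&+(f'_r-g')\cdot u+u'\cdot(f_r-g)+O\big(\eps\|A^{-1}\|(\phi+\eps U^2)\big).
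\end{aligned}
\end{equation}
In particular, the left side is $O(\phi+\eps U^2)$.
\end{lemma}

\begin{proof}
A Neumann series gives $\|\tilde A^{-1}\|\le2\|A^{-1}\|$. Let $w=(u,w_c)$ with $w_c=\cA_{cc}^{-1}(f_c-\cA_{cr}u)$. Then $f-\cA w=(R,0)$, where
\[
R=f_r-g-(\cA_{rr}-A)u-\cA_{rc}w_c,\qquad \|R\|\le C\sqrt\eps\,(\sqrt\phi+\sqrt\eps\,U).
\]
Define $w'$ and $R'$ in the same way from $\cA^\tr$, $f'$ and $u'$. Then
\[
f'\cdot\cA^{-1}f=f'\cdot w+w'\cdot(f-\cA w)+(f'-\cA^\tr w')\cdot\cA^{-1}(f-\cA w)=f'\cdot w+u'\cdot R+R'\cdot\tilde A^{-1}R .
\]
Inserting the formula for $R$ in the second term gives \eqref{id}.
\end{proof}

\subsection{Invertibility}

\begin{lemma}\label{lem:stab}
We have $\|A-\diag(\delta_i)\|\le C\rho a^h$, so {\rm(W)} implies \eqref{S}. If $h<3$, then {\rm(A)} implies \eqref{S}, and for plane waves it also gives
\begin{equation}\label{U}
\|A^{-1}g\|^2\le Ca^{-h}\log^2a .
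\end{equation}
\end{lemma}

\begin{proof}
Let $x_i$ be $d$-separated points in $\Omega$, let $v$ be a real unit vector, and let $O_i$ be the ball of centre $x_i$ and radius $d/2$. Denote its volume by $V$, and put $\Gamma=\sum_iu_iv1_{O_i}$. On a ball, $\cM$ multiplies constant fields by $1/3$. The mean value property therefore gives
\[
V^2\sum_{i\neq j}\bar u_iu_j\,v\cdot\nabla^2\Phi_0(x_i-x_j)v=\tfrac13\|\Gamma\|^2-\langle\cM\Gamma,\Gamma\rangle .
\]
Since $0\le\cM\le1$ and $G-\nabla^2\Phi_0=O(|x|^{-1})$, we obtain
\begin{equation}\label{CZ}
\big\|\big(v\cdot G(x_i-x_j)v\big)_{i\ne j}\big\|\le Cd^{-3}.
\end{equation}
This bounds the couplings between particles of the same kind. The other entries of $A$ are $O(a^3|z_i-z_j|^{-2})$, and \eqref{count} completes the first assertion.

Now assume (A), and let $Au=g$. Apply \eqref{opt} to the dipoles $Q_m,R_m$. The diagonal terms, which are absent from $A$, add up to $O(a^3)\|u\|^2$. Hence
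\begin{equation}\label{diss}
-\im\langle Au,u\rangle\ge\tfrac12\gamma a^h\|u\|^2+k^{-1}\|E^\infty_{\FL}\|^2_{L^2(\mathbb S^2)} .
\end{equation}
This holds for every vector $u$, and proves \eqref{S}.

For a plane wave, $|\langle Au,u\rangle|=|\bar g\cdot u|=4\pi k^{-2}|p\cdot E^\infty_{\FL}(\theta)|$. Let $n=\lceil|\log a|\rceil$ and truncate the exponentials in $E^\infty_{\FL}$ at degree $n$. Since $\sum_m(|Q_m|+|R_m|)\le C\|u\|$, this approximates $E_{\FL}^\infty$ uniformly, within $(C/n)^n\|u\|\le a^2\|u\|$, by a polynomial in $\hat x$ of degree at most $n+2$. Such a polynomial is bounded on $\mathbb S^2$ by $Cn$ times its $L^2$ norm. Therefore
\[
|E^\infty_{\FL}(\theta)|\le Cn\big(\|E^\infty_{\FL}\|_{L^2}+a^2\|u\|\big).
\]
By \eqref{diss}, the quantity $Y=a^h\|u\|^2+\|E^\infty_{\FL}\|_{L^2}^2$ satisfies $Y\le Cn\sqrt Y$. This is \eqref{U}.
\end{proof}

Adding $\tau$ to both detunings replaces $\cA$ by $\cA(\tau)=\cA+\tau W$. We write $\tilde A(\tau)$ for its Schur complement.

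\begin{lemma}\label{lem:weg}
Let $\im\delta_\ell\le0$ and $|\delta_\ell|\le\delta_*/2$, and put $J=[-\delta_*/2,\delta_*/2]$. If $\im\delta_\ell\le-y<0$ for $\ell=1,2$, then $\|\tilde A(\tau)^{-1}\|\le1/y$ on $J$. In general, for every $t>0$,
\[
\big|\{\tau\in J:\ \|\tilde A(\tau)^{-1}\|>t\}\big|\le C\aleph/t .
\]
\end{lemma}

\begin{proof}
We have $W\ge a^2$. The operator $W$ preserves the resonant space and is the identity on it. If both detunings have imaginary part at most $-y<0$, then \eqref{energy} shows that $\cA$ is invertible. It also shows that the solution of $\cA w=(g,0)$ satisfies $y\|w_r\|^2\le\|g\|\|w_r\|$. This proves the first claim.

In the same way, $\cR(\tau)=(\cA(\tau)^{-1})_{rr}$ is analytic for $\im\tau<0$, with $\|\cR(\tau)\|\le1/|\im\tau|$ and $\im\cR=(\cR-\cR^*)/(2\ii)\ge0$. Near $J$ it equals $\tilde A(\tau)^{-1}$, so it is meromorphic there. From
\[
(I-\ii\cR/t)^*(I-\ii\cR/t)=I+2\im\cR/t+\cR^*\cR/t^2
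\]
we see that $H=\log|\det(I-\ii\cR/t)|$ is harmonic in the lower half-plane, and that
\[
H\ge\tfrac12\log\big(1+\|\cR\|^2/t^2\big)\ge0 .
\]
The Poisson representation of nonnegative harmonic functions gives
\[
\frac1\pi\int_J\frac{y}{\tau^2+y^2}H(\tau)\,d\tau\le H(-\ii y)\le\frac{2\aleph}{ty}.
\]
Letting $y\to\infty$ yields $\int_JH\le2\pi\aleph/t$. Since $H\ge\frac12\log2$ on the set in question, the second claim follows.
\end{proof}

\subsection{The system of order $L$}\label{sec:high}
For passive detunings with $|\delta_\ell|\le\delta_*$, the single-particle operator $\cT_\ell$ is invertible. Otherwise its scalar Schur complement would vanish, and $\cT_\ell w=0$ for some $w=e_\ell+O(a)$. By \eqref{energy} for one particle, $w$ would radiate no far field. But by \eqref{fmu} its far field is $a^{3/2}$ times that of the nonzero dipole $b_\ell$, up to $O(a^{5/2})$.

For multi-indices with $|\alpha|,|\beta|\le L$, define
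\[
(V_\ell w)_\alpha=\int y^\alpha\,d\mu_w,\quad
(\bF_i^L[E])_\alpha=\frac{a^{|\alpha|}}{\alpha!}\partial^\alpha\bF[E](z_i),\quad
(\GG^L_{ij})_{\alpha\beta}=\frac{a^{|\alpha|}(-a)^{|\beta|}}{\alpha!\,\beta!}\partial^{\alpha+\beta}\GG(z_i-z_j).
\]
The matrix $\mathbf P_\ell=V_\ell\cT_\ell^{-1}V_\ell^\tr$ is the exact multipole polarizability of an isolated particle. The \emph{system of order $L$} is
\begin{equation}\label{FLL}
X_i=a^3\,\mathbf P_i\Big(\bF_i^L[E^{\Inc}]+\sum_{j\ne i}\GG^L_{ij}X_j\Big).
\end{equation}
Its fields are defined by \eqref{obs}, with $\cS$ replaced by $\cS_L=\sum_i\bF^L_i[E']\cdot X_i$. They are sums of point multipoles at the $z_i$.

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm1}}
By \eqref{S}, $\eps\|A^{-1}\|\le Ca^\sigma\to0$. Proposition \ref{prop:blocks} and Lemma \ref{lem:schur} show that $\cA$ is invertible and that
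\[
|\cS-\cS_{\FL}|\le C(\phi+\eps U^2).
\]
Since $U^2\le Ca^{-2h}\phi$, the right side is at most $C\aleph a^{3-h}(a^h+\eps a^{-h})\le C\aleph a^{3-h+\sigma}$. Now use \eqref{obs}.

Lemma \ref{lem:stab} gives \eqref{S} in cases (W) and (A). For the far field both $E$ and $E'$ are plane waves. So in case (A), \eqref{U} gives $\eps U^2\le Ca^\sigma\log^2a$. Also $\phi\le Ca^{3(1-t_2)}\le Ca^\sigma$, because $2\sigma\le5(1-t_2)$. This proves the second far-field bound.

Finally, regard \eqref{aug} as a block system for $(u,y)$. By \eqref{count} it has the form
\[
\begin{pmatrix}A&O(\varkappa)\\O(\varkappa)&I+O(\varkappa)\end{pmatrix}\binom uy=\binom{g}{O(\sqrt\phi)} .
\]
Its output is $\cS_{\rm aug}=\sum_i\bF[E'](z_i)\cdot X_i$. Lemma \ref{lem:schur}, with $\varkappa^2$ in place of $\eps$, shows that the system is invertible and that
\begin{equation}\label{augerr}
|\cS_{\rm aug}-\cS_{\FL}|\le C(\phi+\varkappa^2U^2).
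\end{equation}
Since $\varkappa^2\le C\eps$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{thm2}}

\subsubsection*{Part (i)}
Here $\eps\asymp a^2$, while $\varkappa^2+(a/\dout)^5=o(a^2)$. Let $p=\pp/|\pp|$ and choose $\theta\perp p$ such that $\theta\times p\perp\mm$. Take $E=pe^{\ii k\theta\cdot x}$ and $E'=\bar E$. Then $g$ is supported on the plasmonic particles, $g'=\bar g$ and $\|g\|^2=|\pp|^2\phi$. By Lemma \ref{lem:stab},
\[
u=\delta_2^{-1}\big(g+O(\rho\|g\|)\big),\qquad u'=\delta_2^{-1}\big(\bar g+O(\rho\|g\|)\big).
\]
Put $Z=\phi a^{2-2h}$, so that $Z\asymp\eps U^2$. Since $h>1$, both $\phi$ and $a\sqrt\phi\,U$ are $o(Z)$. By \eqref{plas}, the first term on the right of \eqref{id} is $(O(\rho^2)+o(1))Z$. The second is $k^2sa^2\delta_2^{-2}\|g\|^2+(O(\rho)+o(1))Z$. The remaining terms are $o(Z)$. Thus
\[
\cS-\cS_{\FL}=k^2s|\pp|^2\,\phi\,a^2\delta_2^{-2}\,\big(1+O(\rho)+o(1)\big).
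\]
By \eqref{s}, this has modulus at least $cZ=c\,\aleph a^{3-h+\sigma}$ when $\rho$ is small. By \eqref{augerr}, $\cS_{\rm aug}-\cS_{\FL}=o(Z)$.

\subsubsection*{The examples}
In the remaining parts $B_1=B_2=B$ is the spheroid of Lemma \ref{lem:sph}, with semi-axes $1,1,\zeta$, where $\zeta<1$, and axis $\nn=(0,0,1)$. Thus $e_2=|B|^{-1/2}\nn$, and $\mm$ and $\pp$ are parallel to $\nn$. Since $\nn\cdot(\nabla\Phi_k\times\nn)=0$, the matrix $A$ does not couple particles of different kinds.

We take $E=E'=\nn\cos(kx_1)$, an average of two plane waves. By \eqref{obs}, the error is at least $c|\cS-\cS_{\FL}|$. Since $\curl E\perp\nn$, both $g$ and $u$ are supported on the plasmonic particles.

We use two unit vectors. The vector $\one\in\C^{2\aleph}$ equals $\aleph^{-1/2}$ on each plasmonic particle and $0$ on each dielectric one. The non-resonant vector $\chi$ equals the constant field $\aleph^{-1/2}|B|^{-1/2}\nn$ on each dielectric particle and $0$ on each plasmonic one.

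\subsubsection*{Part (ii)}
Fix a unit vector $v$ with $v_3^2=1/3$. A \emph{cell} consists of two dimers. Its plasmonic centres are $0$ and $2\dout v$, and each dielectric centre is obtained from the plasmonic one by adding $\din\nn$. Let $K$ be a large constant. Translate the cell by all points of the cubic lattice of spacing
\[
d_*=K\max\{\dout,\,a^{1-h/3}\}
\]
that lie in the ball $|x|\le1/K$. For small $a$ this cluster is admissible, and $\aleph\asymp\min\{a^{-3t_2},a^{h-3}\}$. Take $\delta_1=\delta_2=a^h$ in the lossless case, and $\delta_1=\delta_2=(1-\ii/K)a^h$ in case (A).

The symbol $\varsigma$ denotes any quantity of norm at most $C/K+o(1)$ as $a\to0$, with $C$ independent of $K$.

We have $\partial_3^2\Phi_0(v)=0$. Hence the off-diagonal entries of $A$ within a cell are $O(a^3/\dout)=o(a^h)$. For entries between cells, replace $z_i-z_j$ by the difference of the lattice points and use \eqref{CZ}. These entries contribute $O(a^3d_*^{-3}+a^3\dout d_*^{-4})=O(K^{-3}a^h)$ in norm. So $A=a^h(I+\varsigma)$, and \eqref{S} holds. On the cluster $\bF[E]=(\nn,0)+\varsigma$, so
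\begin{equation}\label{data}
g=\sqrt{|B|\phi}\,(\one+\varsigma),\qquad f_c=\sqrt{|B|\phi}\,(\chi+\varsigma),\qquad u=\sqrt{|B|\phi}\,a^{-h}(\one+\varsigma).
\end{equation}
We claim that there are constants $c_3,c_5>0$ such that
\begin{align}
\cA_{cc}^{-1}\chi&=\lambda_2^{-1}\chi+o(1),\label{e1}\\
-\cA_{cr}\one&=c_3(a/\din)^3\chi+o(\sqrt\eps),\label{e2}\\
-\one\cdot(\cA_{rr}-A)\one&=k^2sa^2+c_5(a/\dout)^5+\varsigma\eps.\label{e3}
\end{align}

Formula \eqref{e1} follows from \eqref{T}, $\cM\nn=\lambda_2\nn$ and $\|\cK\|=o(1)$.

In \eqref{e2}, the operator $\cT_{cr}$ contributes $O(a^2)$, and interactions between different dimers contribute $O((a/\dout)^3|\log a|)$. Both are $o(\sqrt\eps)$. Within a dimer, use \eqref{Kmu} and $\nabla^2\Phi_0(\din\nn)\nn=\nn/(2\pi\din^3)$. This gives the main term, with $c_3=|B|/(2\pi)$.

In \eqref{e3}, the diagonal entries give $k^2sa^2+O(a^3)$. Different cells contribute $O((a/d_*)^5)=\varsigma\eps$. For the two plasmonic particles of one cell, put $z=2\dout v$. Up to $o((a/\dout)^5)$, their contribution is the second-order term in \eqref{Kmu}, with $G$ replaced by $\nabla^2\Phi_0$:
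\[
\frac{a^5}{2|B|}\int_B\!\int_B\big((x-y)\cdot\nabla\big)^2\partial_3^2\Phi_0(z)\,dx\,dy=\frac{a^5|B|}{5}(\zeta^2-1)\,\partial_3^4\Phi_0(z).
\]
Here we used $\Delta\Phi_0=0$. In terms of the Legendre polynomial $P_4$,
\[
\partial_3^4\Phi_0(z)=\frac{6P_4(v_3)}{\pi|z|^5}=-\frac{7}{3\pi|z|^5}.
\]
Since $\zeta<1$, we get $c_5>0$. This proves the claim.

Because $\int_By\,dy=0$, the plasmonic components of $f_r-g$ have norm $O(a^2\sqrt\phi)$. So $(f_r-g)\cdot u=O(\phi a^{2-h})=o(\phi)$. Inserting \eqref{data}--\eqref{e3} in \eqref{id} gives
\[
\frac{\cS-\cS_{\FL}}{|B|\phi}=\frac1{\lambda_2}\Big(1+c_3\frac{(a/\din)^3}{a^h}\Big)^2+\frac{k^2sa^2+c_5(a/\dout)^5}{a^{2h}}+\varsigma\,(1+\eps a^{-2h}).
\]
All the explicit terms are positive, and their sum is at least $c(1+\eps a^{-2h})$ with $c$ independent of $K$. For large $K$ it follows that $|\cS-\cS_{\FL}|\ge c\phi(1+\eps a^{-2h})\asymp\aleph a^{3-h+\sigma}$.

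\subsubsection*{Part (iii)}
Let $\delta_1=\delta_2=-\ii a^h$. If $h<2$, take a single cell. If $h\ge2$, take a single dimer of that cell, and delete the term $(a/\dout)^5$ from $\eps$ and from \eqref{e3}. In both cases $a^h\le C\eps$ and $A=-\ii a^h(I+o(1))$. The first two formulas of \eqref{data}, and \eqref{e1}--\eqref{e3}, hold with $\varsigma=o(1)$. Therefore
\begin{equation}\label{shift}
|\one\cdot(\tilde A-A)\one|\ge c\eps .
\end{equation}
By Lemma \ref{lem:weg}, $\cA$ is invertible and $w=a^h\tilde A^{-1}\one$ satisfies $\|w\|\le1$. Block inversion gives
\[
\cS=|B|\phi\,a^{-h}\big(\one\cdot w+o(1)\big),\qquad \cS_{\FL}=|B|\phi\,a^{-h}\big(\ii+o(1)\big).
\]
Suppose that $\one\cdot w\to\ii$ along some sequence $a\to0$. Since $\|w\|\le1$, this forces $w=\ii\one+o(1)$. Then
\[
a^h=\one\cdot\tilde Aw=a^h(1+o(1))+\ii\,\one\cdot(\tilde A-A)\one+o(\eps),
\]
which contradicts \eqref{shift}. Hence $|\cS-\cS_{\FL}|\ge ca^{3-h}$ for all small $a$.

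\subsubsection*{Part (iv)}
Put the plasmonic centres at $0$ and $2\dout\nn$, and obtain the dielectric centres by adding $\din(0,1,0)$. Then $g=\sqrt{|B|\phi}\,\one$ and $\phi=2a^3$. The number $\Gamma=a^3|B|\,G_{33}(2\dout\nn)$ satisfies $\re\Gamma\asymp a^{3/2}$ and $\im\Gamma\asymp a^3$. Choose $\delta_2=\re\Gamma$ and $\delta_1=Ka^{3/2}$ with $K$ large.

Then $A\one=-\ii(\im\Gamma)\one$, so $|\cS_{\FL}|\asymp1$. On the invariant subspace $\one^\perp$, the inverse of $A$ is $O(a^{-3/2})$. On the other hand $\tilde A=A+O(a^2)$, and \eqref{plas} gives $\one\cdot\tilde A\one=-k^2sa^2+o(a^2)$. Eliminating $\one^\perp$ changes this entry by $O(a^4a^{-3/2})=o(a^2)$. Hence $\|\tilde A^{-1}\|\le Ca^{-2}$ and $|\cS|\le C\phi a^{-2}=O(a)$. So $|\cS-\cS_{\FL}|\ge c$.\qed

\subsection{Proof of Theorem \ref{thm3}}
Apply Lemma \ref{lem:weg} with $t=a^{-N-3}$. Since $\aleph\le Ca^{-3}$, we have
\[
\|\cA(\tau)^{-1}\|\le Ca^{-N-3}
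\]
outside a set of measure $O(a^N)$. If $\im\delta_\ell\le-a^{N+3}$, this holds for every $\tau\in J$. Fix such a $\tau$ and drop it from the notation.

Define $(\cK_L)_{ij}=a^3V_i^\tr\GG^L_{ij}V_j$ for $i\neq j$, and $(f_L)_i=a^{3/2}V_i^\tr\bF^L_i[E]$. These are Taylor truncations of \eqref{Kmu} and \eqref{fmu} that contain all terms of degree at most $L$. By \eqref{count},
\[
\|\cK-\cK_L\|\le Ca^{(1-t_1)(L+4)}\le Ca^{3N+6},\qquad \|f-f_L\|\le Ca^{L+1}\le Ca^{3N+3}.
\]
Hence $\cA_L=\cT-\cK_L$ is invertible, with $\|\cA_L^{-1}\|\le Ca^{-N-3}$.

For bounded operators $Y$ and $Y'$, the operator $I-YY'$ is invertible exactly when $I-Y'Y$ is. Take $Y=a^3\cT^{-1}V^\tr\GG^L$ and $Y'=V$. It follows that \eqref{FLL} is uniquely solvable. Its solution is $X=a^{3/2}V\cA_L^{-1}f_L$, so $\cS_L=f'_L\cdot\cA_L^{-1}f_L$. Since $\|f\|+\|f'\|\le C$, the resolvent identity gives
\[
|\cS-\cS_L|\le C\big(a^{-2N-6}a^{3N+6}+a^{-N-3}a^{3N+3}\big)\le Ca^N .\qed
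\]

\section{Appendix: an admissible shape}\label{sec:app}

We use two known facts about the unit ball $B_0$. First, $1/3$ is an isolated eigenvalue of $\cM$, and its eigenspace consists of the constant fields. This follows from the spectrum of the Neumann--Poincar\'e operator on the sphere \cite{AK}. Second, the largest eigenvalue of $\Pi\cN\Pi$ is $\pi^{-2}$. Its eigenspace is spanned by the three fields $w_n=j_1(\pi|x|)\,\mathbf i_n\times\hat x$, where $\mathbf i_1,\mathbf i_2,\mathbf i_3$ are the coordinate vectors and $j_1$ is the spherical Bessel function. This is the lowest magnetic dipole resonance; see the analysis of the sphere in \cite{ALZ}.

\begin{lemma}\label{lem:sph}
Let $B=TB_0$ with $T=\diag(1,1,\zeta)$. For $\zeta<1$ close to $1$, Assumptions \ref{ass}(2) hold for $B_1=B_2=B$, with $e_2=|B|^{-1/2}\nn$ and $\mm$ parallel to $\nn=\mathbf i_3$.
\end{lemma}

\begin{proof}
Pulled back to $B_0$, the operator $\cM$ is the compression of the multiplier $T^{-1}\xi\otimes T^{-1}\xi/|T^{-1}\xi|^2$. This depends continuously on $\zeta$ in norm. So the spectrum near $1/3$ has total multiplicity three. The constant fields $\mathbf i_n$ are eigenfunctions on $B$, and their eigenvalues are the depolarization factors. For an oblate spheroid the axial factor is strictly larger than the other two. It is therefore a simple isolated eigenvalue.

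The map $w\mapsto Tw(T^{-1}\cdot)$ sends $\HH(B_0)$ onto $\HH(B)$. It turns the Rayleigh quotient of $\cN$ into
\[
\int|T\hat w(\xi)|^2\,|T^{-1}\xi|^{-2}\,d\xi\Big/\int|T\hat w(\xi)|^2\,d\xi .
\]
Both forms are analytic in $\zeta$, so first-order perturbation theory applies at $\zeta=1$. The perturbation is diagonal in the basis $w_n$, because these fields have different parities under the coordinate reflections.

The transform $\hat w_n$ is a radial function times $\mathbf i_n\times\xi$. Hence the variations of $|T\hat w_n|^2$ in the numerator and the denominator cancel. The logarithmic derivative of the $n$-th eigenvalue is therefore
\[
2\int_{\mathbb S^2}\omega_3^2\,|\mathbf i_n\times\omega|^2\,d\omega\Big/\int_{\mathbb S^2}|\mathbf i_n\times\omega|^2\,d\omega
=\begin{cases}4/5,&n=1,2,\\2/5,&n=3.\end{cases}
\]
So the third eigenvalue is simple for $\zeta\neq1$ near $1$, and its eigenfunction tends to a multiple of $w_3$. Since $j_1(\pi t)>0$ for $0<t<1$, we have $\int x\times w_3\,dx\neq0$, and hence $\mm\ne0$. By simplicity the eigenfunction is invariant under rotations about $\nn$, so $\mm$ is parallel to $\nn$.
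\end{proof}

\end{document}
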